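# A three-step proof of the condition number formula for the tensor rank decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vannieuwenhoven proved that the condition number of the tensor rank decomposition, measured on the factor matrices modulo scaling and permutation, is the reciprocal of the $N$th singular value of Terracini's matrix. We give a half-page proof, over $\mathbb R$ and $\mathbb C$ and under weaker hypotheses. It uses Taylor's formula, an orthogonal projection and one application of the inverse function theorem. A variant avoids the inverse function theorem as well. We also prove the formula when the singular value vanishes, a case that the original paper settles by convention.

## 1. The theorem

Let $\mathbb F=\mathbb R$ or $\mathbb C$. Give
$$V=(\mathbb F^{n_1}\times\dots\times\mathbb F^{n_d})^r,\qquad W=\mathbb F^{n_1}\otimes\dots\otimes\mathbb F^{n_d}$$
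their Euclidean norms, and define
$$f:V\to W,\qquad f(x)=\sum_{i=1}^r x_i^1\otimes\dots\otimes x_i^d .$$
The image $X=f(V)$ is the set of tensors of rank at most $r$. By the usual parameter count, its dimension is at most
$$N=r\Bigl(1+\sum_{k=1}^d(n_k-1)\Bigr).$$
Fix $p\in V$ and put $A=f(p)$. The Jacobian $J=Df(p)$ is *Terracini's matrix*. Let $\varsigma_N$ be its $N$th largest singular value, with $\varsigma_N=0$ if $\operatorname{rank}J<N$.

Let $\mathcal T$ be the group that acts on $V$ by permuting the $r$ terms and by multiplying the $d$ factors of each term by scalars with product $1$. A tensor $B\in X$ is *identifiable* if $f^{-1}(B)$ is a single $\mathcal T$-orbit. The tensor $A$ is *robustly $r$-identifiable* if it has rank $r$, it is a regular point of $X$, and every $B\in X$ near $A$ is identifiable.

The forward error used in [V] for $B=f(q)$ is $\inf_{T\in\mathcal T}\|p-Tq\|$. For identifiable $B$ the orbit of $q$ is the whole fibre, so this error equals
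$$\delta(B)=\min\{\|x-p\|: f(x)=B\}.$$
The minimum exists for every $B\in X$, because the fibre is closed and nonempty. The absolute condition number is
$$\kappa=\lim_{\epsilon\to0}\ \sup_{\substack{B\in X\\ 0<\|B-A\|\le\epsilon}}\frac{\delta(B)}{\|B-A\|}. \tag{1}$$

**Theorem 1** (Vannieuwenhoven [V, Theorem 7, §6]). *If $A$ is robustly $r$-identifiable, then $\kappa=1/\varsigma_N$.*

In [V] the condition number is *defined* to be $\infty$ if $\varsigma_N=0$ or if $A$ is not robustly $r$-identifiable. The content of the theorem is therefore the case $\varsigma_N>0$.

We use regularity only through the following property, which the proof in [V] also uses.

> **(M)** Some neighbourhood of $A$ in $X$ lies in a smooth embedded submanifold $M\subset W$ of dimension at most $N$ over $\mathbb F$.

Property (M) follows directly from the definition of a regular point. Over $\mathbb C$, a regular point is a smooth point of the variety $\overline X$, and we take $M$ to be the smooth locus. Over $\mathbb R$, it is a point of a top-dimensional stratum $M$ of a Nash stratification. By the frontier condition for stratifications [BCR, §9.1], such a stratum does not meet the closure of any other stratum, so it contains all points of $X$ near $A$.

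We prove the following statement, which contains Theorem 1.

**Theorem 2.**

(a) *If* (M) *holds and $\varsigma_N>0$, then $\kappa=1/\varsigma_N$. No identifiability is required.*

(b) *If $A$ has rank $r$, every $B\in X$ near $A$ is identifiable, and $\varsigma_N=0$, then the limit* (1) *is $\infty$.*

## 2. Earlier proofs, and what is new

**The original proof** [V, §§5–6] starts from a nearest decomposition of the perturbed tensor and removes the component of the perturbation that lies in $\ker J$. This requires the Iterated Scaling Lemma, an infinite rescaling process with a long convergence analysis. The proof also needs a perturbation bound for Terracini's matrix, a continuity argument based on the inverse function theorem, and an analysis of the optimal scalings to show sharpness.

**The simplest route in the literature that I know** is due to Dewaele and Vannieuwenhoven [DV, §3]. They generalize Theorem 1, together with a result of Dedieu [De, Theorem C], to constant-rank equations on Riemannian manifolds. They use the constant rank theorem to construct smooth vector fields spanning the tangent spaces of the fibres. They then prove that the nearest solution is locally unique and depends smoothly on the input, and compute its derivative. Finally they apply Rice's theorem, which identifies the condition number of a smooth map with the norm of its derivative. Dewaele's extension [Dw] builds on their theorem.

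Breiding and Vannieuwenhoven [BV] give a short derivation of a different condition number, which measures the rank-one terms instead of the factor matrices.

**What is new** is the proof in Section 3. Both [V] and [DV] analyse the *position* of the nearest decomposition, but (1) involves only its *distance* from $p$. We start instead from a point $p+h$ with $h\perp\ker J$, and show in two lines that no point of the same fibre is closer to $p$ by more than $O(\|h\|^2)$. This single estimate gives both the bound and its sharpness.

The proof needs no rescaling, no description of $\ker J$, no constant rank theorem and no vector fields. It also needs no uniqueness or differentiability of the nearest decomposition. It does not recover the smoothness statement of [DV], which Theorem 1 does not assert.

The ingredients are classical. Inverting a map on a complement of the kernel of its derivative is standard in the theory around the Lyusternik–Graves theorem; see [DR, Chapter 1]. Comparing a least-norm problem with its linearization is familiar from backward error analysis [De, G]. No result from these sources is used below.

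## 3. Proof of Theorem 2(a)

Translate $V$ and $W$ so that $p=0$ and $A=0$. Let $H=(\ker J)^\perp$, and let $P$ be the orthogonal projection onto $H$, so that $J=JP$. Since $\varsigma_N>0$, we have $\dim H=\operatorname{rank}J\ge N$. The smallest positive singular value of $J$ is
$$\varsigma=\min_{0\ne h\in H}\frac{\|Jh\|}{\|h\|}. \tag{2}$$
Since $f$ is a polynomial map, there is a constant $C$ such that
$$\|f(x)-Jx\|\le C\|x\|^2\qquad\text{for }\|x\|\le1. \tag{3}$$

**Step 1: every nearby tensor comes from $H$.** By (M), $f$ maps a neighbourhood of $0$ in $H$ into $M$. The derivative $J|_H:H\to T_0M$ is injective, and $\dim M\le N\le\dim H$. So it is bijective, $\dim H=N$, and $\varsigma=\varsigma_N$.

By the inverse function theorem, $f$ maps a neighbourhood of $0$ in $H$ homeomorphically onto a neighbourhood of $0$ in $M$. This image lies in $X$, and by (M) it contains all points of $X$ near $0$. Hence
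$$\kappa=\limsup_{h\to0,\ 0\neq h\in H}\frac{\delta(f(h))}{\|f(h)\|}. \tag{4}$$

**Step 2: points of $H$ are almost nearest.** Let $h\in H$ with $\|h\|\le1$, and let $x$ be any shortest vector with $f(x)=f(h)$. Then $\delta(f(h))=\|x\|\le\|h\|$. By (2) and (3),
$$\varsigma\|h-Px\|\le\|Jh-Jx\|\le\|Jh-f(h)\|+\|f(x)-Jx\|\le2C\|h\|^2 .$$
Since $\|Px\|\le\|x\|$, it follows that
$$\|h\|-\frac{2C}{\varsigma}\|h\|^2\ \le\ \delta(f(h))\ \le\ \|h\|. \tag{5}$$

**Step 3: take the quotient.** For $h\in H$, (2) and (3) give $\|f(h)\|=\|Jh\|\,(1+O(\|h\|))$. Together with (5), this yields, for small nonzero $h\in H$,
$$\frac{\delta(f(h))}{\|f(h)\|}=\frac{\|h\|}{\|Jh\|}\,\bigl(1+O(\|h\|)\bigr).$$
The quotient $\|h\|/\|Jh\|$ is unchanged by scaling $h$, and its maximum is $1/\varsigma$ by (2). So (4) gives $\kappa=1/\varsigma=1/\varsigma_N$. ∎

This proves Theorem 1 as stated in [V], for both fields and for every representative $p$. The remaining sections are supplements, and the proof above does not depend on them.

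## 4. Avoiding the inverse function theorem

Steps 2 and 3 already give $\kappa\ge1/\varsigma$, because the tensors $f(h)$ are admissible in (1). The inverse function theorem was needed only for $\kappa\le1/\varsigma$. Here is a direct proof of that inequality. It is a finite-dimensional form of the penalization idea of Ekeland [E] and Ioffe [I].

Keep the notation of Section 3, and regard all spaces as real Euclidean spaces. The dimension count in Step 1 gives $T_0M=\operatorname{im}J$. So near $0$ the submanifold $M$ has smooth defining equations $G=0$ with $\ker DG(0)=\operatorname{im}J$.

Fix $0<c<\varsigma$. For $B\in X$, the continuous function
$$\varphi_B(x)=\|f(x)-B\|+c\|x\|$$
tends to infinity with $\|x\|$, so it has a minimizer $x_B\in V$. Comparison with $x=0$ gives $\|x_B\|\le\|B\|/c$. We claim that $f(x_B)=B$ for all $B\in X$ near $0$. The claim gives $\kappa\le1/c$, and letting $c\to\varsigma$ finishes the proof.

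Suppose the claim fails along a sequence $B\to0$. After passing to a subsequence, the unit vectors
$$u_B=\frac{f(x_B)-B}{\|f(x_B)-B\|}$$
converge to a unit vector $u$. Both $f(x_B)$ and $B$ tend to $0$ in $X$, so they eventually lie in $M$. As $G$ is continuously differentiable,
$$0=G(f(x_B))-G(B)=DG(0)\bigl(f(x_B)-B\bigr)+o\bigl(\|f(x_B)-B\|\bigr).$$
Thus $DG(0)u=0$. So $u=Jh$ for some $h\in H$, and $\|h\|\le1/\varsigma$ by (2).

For each fixed $B$ in the sequence, minimality gives, as $t\downarrow0$,
$$0\le\varphi_B(x_B-th)-\varphi_B(x_B)\le-t\langle u_B,Df(x_B)h\rangle+ct\|h\|+o(t).$$
Hence $\langle u_B,Df(x_B)h\rangle\le c/\varsigma$. Letting $B\to0$ gives $1=\langle u,Jh\rangle\le c/\varsigma<1$, a contradiction. ∎

## 5. The infinite cases

Let $\pi:V\to W^r$ list the rank-one terms:
$$\pi(x)=\bigl(x_i^1\otimes\dots\otimes x_i^d\bigr)_{i=1}^r .$$
If all factors $x_i^k$ are nonzero, then $\operatorname{rank}D\pi(x)=N$. Indeed, $D\pi(x)$ is block diagonal. The image of its $i$th block is the orthogonal sum of the line through $x_i^1\otimes\dots\otimes x_i^d$ and the $d$ spaces
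$$x_i^1\otimes\dots\otimes(x_i^k)^\perp\otimes\dots\otimes x_i^d,$$
which have dimensions $n_k-1$.

**Proof of Theorem 2(b).** We perturb along a kernel direction, as in the corresponding argument for join decompositions in [BV, §2].

Since $A$ has rank $r$, the entries of $\pi(p)$ are nonzero and pairwise distinct. We have $\operatorname{rank}J<N=\operatorname{rank}D\pi(p)$, so there is a vector $v$ with
$$Jv=0,\qquad w:=D\pi(p)v\ne0 .$$
For small $t>0$ put $B_t=f(p+tv)$. Then $\|B_t-A\|=O(t^2)$.

Let $x_t$ be a point of $f^{-1}(B_t)$ nearest to $p$, so that $\|x_t-p\|\le t\|v\|$. By identifiability, $\pi(x_t)$ is a permutation of $\pi(p+tv)$. Both tuples tend to $\pi(p)$, whose entries are distinct, so they are equal for small $t$. If $L$ is a Lipschitz constant for $\pi$ near $p$, then for small $t$,
$$L\,\delta(B_t)\ge\|\pi(x_t)-\pi(p)\|=\|\pi(p+tv)-\pi(p)\|\ge\tfrac12t\|w\| .$$
In particular $B_t\ne A$, because $\delta(A)=0$. It follows that $\delta(B_t)/\|B_t-A\|\to\infty$. ∎

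Finally, hypothesis (M) in Theorem 2(a) cannot be weakened.

**Proposition 3.** *If $\varsigma_N>0$ and* (M) *fails, then the limit* (1) *is $\infty$.*

*Proof.* The map $f$ is $\pi$ followed by summation, so $\operatorname{rank}Df\le N$ wherever all factors are nonzero. By continuity of minors, this bound holds everywhere. Since $\varsigma_N>0$, the rank equals $N$ near $p$. By the constant rank theorem, $p$ has a neighbourhood $U$ such that $f(U)$ is an embedded submanifold of dimension $N$.

If $\kappa<\infty$, then $\delta(B)\to0$ as $B\to A$ in $X$. Every $B\in X$ near $A$ then lies in $f(U)$, so (M) holds. ∎

## References

- **[BCR]** J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- **[BV]** P. Breiding and N. Vannieuwenhoven, The condition number of join decompositions, *SIAM J. Matrix Anal. Appl.* 39 (2018); arXiv:1611.08117.
- **[De]** J.-P. Dedieu, Approximate solutions of numerical problems, condition number analysis and condition number theorem, in *The Mathematics of Numerical Analysis*, Lectures in Appl. Math. 32, AMS, 1996.
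- **[DR]** A. L. Dontchev and R. T. Rockafellar, *Implicit Functions and Solution Mappings*, Springer, 2009.
- **[DV]** N. Dewaele and N. Vannieuwenhoven, Which constraints of a numerical problem cause ill-conditioning?, arXiv:2305.11547.
- **[Dw]** N. Dewaele, Which variables of a numerical problem cause ill-conditioning?, arXiv:2503.20437.
- **[E]** I. Ekeland, On the variational principle, *J. Math. Anal. Appl.* 47 (1974), 324–353.
- **[G]** J. F. Grcar, *Optimal Sensitivity Analysis of Linear Least Squares*, Lawrence Berkeley National Laboratory report LBNL-52434.
- **[I]** A. D. Ioffe, Regular points of Lipschitz functions, *Trans. Amer. Math. Soc.* 251 (1979), 61–69.
- **[V]** N. Vannieuwenhoven, A condition number for the tensor rank decomposition, arXiv:1604.00052 (2016). Numbering refers to the arXiv version.
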